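\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\Zf}{\mathbb Z^{\mathbb Z}_f}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\sC}{\mathscr C}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\f}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\ii}{\mathrm i}
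\newcommand{\ee}{\mathfrak e}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{\textbf{Almost-periodic solutions to the NLS equation\\ with smooth convolution potentials: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Corsi, Gentile and Procesi proved that the quintic NLS equation on the circle has Gevrey almost-periodic solutions for most convolution potentials of any prescribed finite regularity. We give a short, self-contained proof of their theorem. The tree expansion and its renormalization are replaced by a Newton iteration on power series in which the frequencies are additional variables, and no asymptotic expansion of the counterterm is needed. The same argument covers a class of Gevrey potentials and gives an explicit bound on the measure of the excluded set.
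\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A typical solution of a linear Schr\"odinger equation on the circle excites all the Fourier modes, and is therefore almost-periodic in time. Deciding whether it persists under a nonlinear perturbation is a small divisor problem with infinitely many frequencies. The standard model for this problem is
\begin{equation}\label{nls}
\ii u_t-u_{xx}+T_Vu+\e|u|^4u=0,\qquad x\in\TT:=\RR/2\pi\ZZ ,
\end{equation}
where $\e\in\RR$ is small and $T_Ve^{\ii jx}=V_je^{\ii jx}$. The real sequence $V=\{V_j\}_{j\in\ZZ}$, called the \emph{potential}, supplies one parameter for each mode. The faster it decays, the smoother is the convolution kernel of $T_V$ and the less room there is to move the frequencies away from resonances.

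After the early constructions of Bourgain \cite{B96} and P\"oschel \cite{P02}, which need extremely fast decay of the amplitudes, Bourgain \cite{B05} obtained Gevrey tori of full dimension for potentials in $\ell^\infty$. His result was extended by Cong, Liu, Shi and Yuan \cite{CLSY} and by Biasco, Massetti and Procesi \cite{BMP}. Potentials with arbitrary polynomial decay were first treated by Corsi, Gentile and Procesi \cite{CGP}, by a Renormalization Group analysis of a tree expansion. That analysis is also the basis of ref.~\cite{BCGP}, which shows that the solutions cover a large set of initial data. For equations with a cubic term and no parameters, infinite-dimensional tori with very rapidly decaying amplitudes are constructed in refs.~\cite{BGR,BP}.

The purpose of this paper is to give a short proof of the main theorem of ref.~\cite{CGP}. We state it in essentially the notation used there. Set $\jap j:=\max\{1,|j|\}$, let $\Zf$ be the set of finitely supported integer sequences, with standard basis $\{\ee_j\}$, and put
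\[
|\nu|_\mu:=\sum_{i\in\ZZ}\jap i^\mu|\nu_i|,\qquad
\cQ:=\{\om\in\RR^\ZZ:\ |\om_j-j^2|\le 1/2\ \ \forall j\in\ZZ\}.
\]
The solutions will have the form
\begin{equation}\label{form}
u(x,t)=U(x,\om t),\qquad U(x,\f)=\sum_{j\in\ZZ}\sum_{\nu\in\Zf}u_{j,\nu}\,e^{\ii(jx+\nu\cdot\f)},\qquad \om\in\cQ ,
\end{equation}
and will be close to the linear torus $U_0(x,\f):=\sum_jc_je^{\ii(jx+\f_j)}$. For $\al\in(0,1)$ we measure $U$ and the complex sequence $c$ by
\[
\|U\|_{s_1,s_2,\al}:=\sup_{j,\nu}|u_{j,\nu}|\,e^{s_1|\nu|_\al+s_2\jap j^\al},\qquad
\|c\|_{s,\al}:=\sup_j|c_j|\,e^{s\jap j^\al},
\]
and we write $|c|^2:=\{|c_j|^2\}_{j\in\ZZ}$.

\begin{rmk}\label{gevrey}
For $\delta>0$ one has $\sum_\nu e^{-\delta|\nu|_\al}=\prod_i\coth(\delta\jap i^\al/2)<\infty$, and for $\om\in\cQ$ one has $|\om\cdot\nu|\le2|\nu|_2\le2|\nu|_\al^{2/\al}$. Hence, if $\|U\|_{s_1,s_2,\al}<\infty$ with $s_1,s_2>0$, the series for $u$ converges uniformly with all its derivatives, and $|\del_t^m\del_x^lu|\le C^{m+l+1}(m!)^{2/\al}(l!)^{1/\al}$. Thus $u$ is almost-periodic in $t$, and Gevrey in $t$ and $x$.
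\end{rmk}

Given weights $w_j\ge1$, the potentials are drawn from the set
\[
\cV_w:=\prod_{j\in\ZZ}\Bigl[-\frac1{4w_j},\frac1{4w_j}\Bigr],
\]
and $\meas$ denotes the product of the normalized Lebesgue measures on the factors. Both $\cV_w$ and $\cQ$ carry the product topology, in which they are compact. For $w_j=\jap j^N$ we write $\cV_N$; this is the ball $\overline{\mathscr U}_{1/4}(\ell^{N,\infty})$ of ref.~\cite{CGP}.

\begin{theo}[\textbf{Main Theorem}, Corsi--Gentile--Procesi]\label{main}
Fix $s>0$, $\al\in(0,1)$ and an integer $N\ge0$. There is $\bar\e=\bar\e(s,\al,N)>0$ such that, whenever $|\e|<\bar\e$ and $\|c\|_{s,\al}<1$, one can find a set $\sC_N(\e,c,s,\al)\subseteq\cV_N$ with the following properties.
\begin{enumerate}
\item $\meas(\sC_N(\e,c,s,\al))\to1$ as $\e\to0$.
\item The sequence $c$ enters the definition of the set only via $|c|^2$.
\item For each $V\in\sC_N(\e,c,s,\al)$, equation \eqref{nls} has an almost-periodic solution of the form \eqref{form}. Moreover there is $s_0=s_0(\e)\in(0,s)$ such that
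\begin{equation}\label{mainbound}
\|U-U_0\|_{s-s_2,s_2,\al}\le K|\e|\qquad\text{for all } s_2\in(s_0,s),
\end{equation}
where $K$ depends on $s_2$ and on the fixed data, but not on $\e$, $c$ or $V$.
\end{enumerate}
\end{theo}

We deduce it from a quantitative statement, which allows more general weights at no extra cost.

\begin{theo}\label{quant}
Fix $\al\in(0,1)$ and weights such that
\begin{equation}\label{weights}
1\le w_j\le Ce^{\jap j^\mu}\qquad\text{for some } C>0 \text{ and } \mu\in(0,\al/2).
\end{equation}
For each $s_*>0$ there is a constant $K_*=K_*(s_*,\al,w)>0$ with the following property. Let $s>s_*$, $\|c\|_{s,\al}\le1$, $\g\in(0,1]$ and $8K_*|\e|\le\g$. Then there is a compact set $\sC\subseteq\cV_w$, depending on $c$ only via $|c|^2$, such that $\meas(\sC)\ge1-\g$ and, for each $V\in\sC$, equation \eqref{nls} has a solution of the form \eqref{form} with
\begin{equation}\label{quantbound}
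\|U-U_0\|_{s-s_2,s_2,\al}\le K_*|\e|/\g\qquad\text{for all } s_2\in[s_*,s].
\end{equation}
Neither $\sC$ nor the solution depends on the choice of $s_*$.
\end{theo}

\begin{rmk}
Condition \eqref{weights} holds for $w_j=\jap j^N$, and also for $w_j=e^{\jap j^\mu}$, which corresponds to Gevrey convolution kernels. The choice $\g=8K_*|\e|$ excludes a set of potentials of measure $O(|\e|)$.
\end{rmk}

As in refs.~\cite{BMP,CGP}, we follow Moser's counterterm method \cite{M}: we first prescribe the frequency and solve for the potential, and then invert this correspondence. The proof in ref.~\cite{CGP} rests on two long arguments, the convergence of the tree expansion and an asymptotic expansion of the counterterm in powers of $1/j$. We replace the first by a brief Newton iteration, and we bypass the second. The asymptotic expansion is a result of independent interest, which we do not reprove. No result of ref.~\cite{CGP} and no KAM theorem is assumed; the origin of the ideas we use is discussed in Section \ref{comments}.

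%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functional setting and scheme of the proof}\label{setup}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $\al\in(0,1)$ is fixed. In this section we state the two steps of the proof and derive the theorems from them.

\subsection{First step: a counterterm theorem}

Given $\om\in\cQ$, we seek a function $U$ and a bounded real sequence $\eta$, the \emph{counterterm}, such that
\begin{equation}\label{mod}
\ii\,\om\cdot\del_\f U+(T_\om+T_\eta)U+\e|U|^4U=0 .
\end{equation}
Then $U(x,\om t)$ solves \eqref{nls} for the potential given by
\begin{equation}\label{compat}
j^2+V_j=\om_j+\eta_j,\qquad j\in\ZZ .
\end{equation}
Because of gauge and translation invariance, the divisors $\om\cdot\nu$ will only involve vectors in
\[
\cZ:=\Bigl\{\nu\in\Zf:\ \sum_i\nu_i=0,\ \ \sum_ii\nu_i=0\Bigr\}.
\]
For $n\ge0$ we introduce the finite set $\cZ_n:=\{\nu\in\cZ:\ 0<|\nu|_{\al/2}\le2^n\}$.

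\begin{defi}[\textbf{Bryuno condition}]\label{bryuno}
A \emph{Bryuno sequence} is a non-increasing sequence $\be=\{\be_n\}_{n\ge0}$ in $(0,1]$ with $\sum_n2^{-n}\log(1/\be_n)<\infty$. Given such a sequence and $\g\in(0,1]$, set
\[
\cB=\cB(\g,\be):=\{\om\in\cQ:\ |\om\cdot\nu|\ge\g\be_n\ \text{ for all } n\ge0,\ \nu\in\cZ_n\}.
\]
\end{defi}

The set $\cB$ is compact. The condition is a dyadic form of the weak Bryuno condition introduced in ref.~\cite{CGP}.

\begin{theo}[\textbf{Counterterm Theorem}]\label{counter}
For each Bryuno sequence $\be$ and each $s_*>0$ there is $K_*=K_*(s_*,\al,\be)>0$ with the following property. Let $s>s_*$, $\|c\|_{s,\al}\le1$, $\g\in(0,1]$ and
\[
\kappa:=K_*|\e|/\g\le1/8 .
\]
Then for each $\om\in\cB(\g,\be)$ equation \eqref{mod} has a solution $(U,\eta(\om))$, independent of $s_*$, such that:
\begin{enumerate}
\item $\|U-U_0\|_{s-s_2,s_2,\al}\le\kappa$ for all $s_2\in[s_*,s]$;
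\item each $\eta_j$ is real, is continuous on $\cB$, and depends on $c$ only via $|c|^2$;
\item $\|\eta(\om)\|_\infty\le\kappa$ and $\|\eta(\om)-\eta(\om')\|_\infty\le\kappa\|\om-\om'\|_\infty$ for all $\om,\om'\in\cB$.
\end{enumerate}
\end{theo}

\subsection{Second step: the implicit function problem}

It remains to show that \eqref{compat} can be solved for $\om\in\cB$ for most $V\in\cV_w$. We adapt the sequence $\be$ to the weights by setting
\begin{equation}\label{betan}
W_n:=\sum_{\nu\in\cZ_n}\ \sum_{j:\,\nu_j\ne0}w_j,\qquad \be_n:=\frac{2^{-n-3}}{1+W_n}.
\end{equation}

\begin{lemma}\label{count}
If the weights satisfy \eqref{weights}, then \eqref{betan} defines a Bryuno sequence.
\end{lemma}

\begin{prop}\label{measure}
Let $\be$ be given by \eqref{betan}, and let $\eta$ satisfy items 2 and 3 of Theorem \ref{counter} on $\cB=\cB(\g,\be)$, with $\kappa\le1/8$. Then the set
\[
\sC:=\{V\in\cV_w:\ \text{there is } \om\in\cB \text{ with } j^2+V_j=\om_j+\eta_j(\om) \text{ for all } j\}
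\]
is compact, and $\meas(\sC)\ge1-\g$.
\end{prop}

\subsection{Conclusion of the proof}

Theorem \ref{quant} follows by applying Theorem \ref{counter} to the sequence \eqref{betan} and taking the set $\sC$ of Proposition \ref{measure}.

To obtain Theorem \ref{main}, take $w_j=\jap j^N$, $s_*=s/2$ and $\bar\e:=\min\{1,(8K_*)^{-2}\}$. For $\e=0$ we take the whole of $\cV_N$ and $U=U_0$. For $0<|\e|<\bar\e$ we apply Theorem \ref{quant} with $\g:=|\e|^{1/2}$, which gives items 1 and 2. Put $s_0(\e):=s-s\g/2>s_*$. If $s_2\in(s_0,s)$, then $1/\g<s/(2(s-s_2))$, so \eqref{quantbound} gives \eqref{mainbound} with $K:=K_*s/(2(s-s_2))$. \qed

\begin{rmk}\label{constant}
In ref.~\cite{CGP} the constant in \eqref{mainbound} is written $K(s_2,\al,N)$. The proof given there produces a constant that also depends on the non-resonance constant $\g=\g(\e)$. Theorem \ref{quant} contains this version too: for any fixed $s_2\in(0,s)$ and all small $\e$, the solution above satisfies \eqref{mainbound} with $K=K_*(s_2,\al,w)/\g$, which does not involve $s$.

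For fixed $s_2<s$ some such dependence is unavoidable. Suppose that all $c_j$ are positive and that a solution of \eqref{mod}--\eqref{compat} satisfies \eqref{mainbound} with a fixed $K$. The Fourier components $(j,\ee_j)$ of \eqref{mod} give $\eta_j=O(\e)$ for $j=0,1,3$. The component $(4,\ee_0-2\ee_1+2\ee_3)$ then gives $|V_0-2V_1+2V_3-V_4|\ge3c_0c_1^2c_3^2/K-O(\e)$. This excludes a set of potentials whose measure does not tend to zero.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comments on the strategy}\label{comments}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The counterterm problem as a linearization problem}

Add the linear frequencies $\la_j=j^2+V_j$ to the phase space, with the equations $\dot\la_j=0$. Then \eqref{nls} becomes a vector field $\ii(L+\e P)$, where $\ii L$ describes the uncoupled oscillators. Solving \eqref{mod} for all $c$ and $\om$ at once amounts to conjugating $L+\e P$ to $L$, and the counterterm is the displacement of the variables $\la_j$ under the conjugacy.

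This can be treated like Siegel's linearization problem, with the Newton step of R\"ussmann \cite{R} and Zehnder \cite{Z} and with Bryuno's device \cite{Br} of doubling the order at each step. The resonant terms are absorbed by the $\la$-components, thanks to a parity property. The role of the order is played by a \emph{grade} $J$, which is the quantity attached to each tree in ref.~\cite{CGP}. Its key property, that it controls the small divisors, was found by Bourgain \cite{B05}; see also ref.~\cite{CLSY}.

In finite dimension, counterterms for the linearization of resonant vector fields were studied by \'Ecalle and Vallet \cite{EV}. Normal form iterations with the frequencies as variables, over a ring of rational functions containing the small divisors, are used by Garay and van Straten \cite{GS1,GS2}. Our norms are majorant norms similar to those of ref.~\cite{BMP}, where a counterterm theorem for Diophantine frequencies is proved by a Hamiltonian KAM scheme.

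\subsection{Why no asymptotic expansion is needed}

In ref.~\cite{CGP} the set where $\om(V)\cdot\nu$ is small is measured by moving a single coordinate of $V$. This changes $V\cdot\nu$ at rate $\|\nu\|_\infty$. A counterterm that is only Lipschitz in $\ell^\infty$, with constant $\kappa$, could contribute at rate $\kappa\|\nu\|_1$, so information on its behaviour for large $j$ is required.

We move $V$ in the direction of the vector of signs of $\nu$, a classical device in KAM theory (see for instance ref.~\cite{P96}). Then $V\cdot\nu$ changes at rate $\|\nu\|_1$, and the $\ell^\infty$ bound is enough. The thinness of $\cV_w$ only costs the weights in \eqref{betan}, which the Bryuno condition tolerates. Equation \eqref{compat} is solved in $\ell^\infty$, and we never need to know whether $\om_j-j^2$ decays.

\subsection{Content of the paper}

Section \ref{formal} constructs a formal conjugacy. Section \ref{conv} proves its convergence and Theorem \ref{counter}. Section \ref{lip} proves Proposition \ref{measure}. The appendices contain two elementary arguments about integers: the proof of Lemma \ref{count} and that of Bourgain's inequalities.

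%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Formal expansion}\label{formal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Fields and grades}

Let $\la=\{\la_j\}_{j\in\ZZ}$ be indeterminates. Let $\KK$ be the real algebra of rational functions generated by the $\la_j$ and by the $1/(\la\cdot\nu)$ with $\nu\in\cZ\setminus\{0\}$. It is closed under differentiation. Each of its elements involves finitely many variables and defines a continuous function on $\cB$.

A \emph{series} is a formal sum $f=\sum_{a,b}f_{ab}\,z^a\bar z^b$ with coefficients in $\KK$. Here $z_j,\bar z_j$ are independent symbols and $a,b\in\Zf$ have non-negative entries. We give all the variables a common name:
\[
\zeta_{j,1}:=z_j,\qquad \zeta_{j,-1}:=\bar z_j,\qquad \zeta_{j,0}:=\la_j .
\]
The letters $k,l$ will denote pairs $(j,\s)\in\ZZ\times\{-1,0,1\}$.

\begin{defi}[\textbf{Field}]
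A \emph{field} is a family of series $X=\{X_{j,\s}\}$ such that $a-b-\s\ee_j\in\cZ$ for every non-zero term $h\,z^a\bar z^b$ of $X_{j,\s}$. The \emph{harmonic}, the \emph{degree} and the \emph{grade} of such a term are, respectively,
\[
\nu:=a-b-\s\ee_j,\qquad d:=|a+b|_0,\qquad J:=|a+b|_\al-|\s|\jap j^\al .
\]
\end{defi}

The next lemma is a version of the inequalities of refs.~\cite{B05,CLSY}. It is proved in Appendix \ref{appB}.

\begin{lemma}[\textbf{Bourgain's inequalities}]\label{bourgain}
Consider a term of a field. Let $m_1\ge\dots\ge m_d$ be the list in which, for each $i\in\ZZ$, the number $\jap i$ is entered $a_i+b_i$ times.
\begin{enumerate}
\item One has $J\ge(1-\al)(m_2^\al+\dots+m_d^\al)$. In particular $J\ge0$ and $d\le1+J/(1-\al)$.
\item If $\om\in\cQ$ and $|\om\cdot\nu|\le1$, then $|\nu|_{\al/2}\le5J/(1-\al)$.
\end{enumerate}
\end{lemma}

We shall use the fields $\Id:=\{\zeta_{j,\s}\}$ and $G:=L+\e P$, where
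\[
L_{j,\s}:=\s\la_j\zeta_{j,\s},\qquad
P_{j,\s}:=\s\!\!\sum_{j_1-j_2+j_3-j_4+j_5=j}\!\!\zeta_{j_1,\s}\,\zeta_{j_2,-\s}\,\zeta_{j_3,\s}\,\zeta_{j_4,-\s}\,\zeta_{j_5,\s}.
\]
For a field $\Psi$, let $L\circ\Psi$, $P\circ\Psi$ and $G\circ\Psi$ be obtained by substituting $\Psi_k$ for each variable $\zeta_k$, including the $\la_j$. For fields $X,H$ and a series $f$, set
\[
\del_Xf:=\sum_lX_l\frac{\del f}{\del\zeta_l},\qquad \del_XH:=\{\del_XH_k\}_k,\qquad [L,X]:=\del_LX-\del_XL .
\]
In all these operations each coefficient of the result is a finite sum. Indeed, a monomial has finitely many factorizations; for given $\s=\pm1$ it can occur in $X_{j,\s}$ for only one value of $j$; and each $f_{ab}$ involves finitely many $\la_j$. Therefore the Leibniz rule and the identity
\begin{equation}\label{comm}
\del_L\del_X-\del_X\del_L=\del_{[L,X]}
\end{equation}
hold as in finite dimension.

Let $f^*$ be obtained from $f$ by exchanging $z$ and $\bar z$. We call a field \emph{even} if $X_{j,\s}^*=X_{j,-\s}$ and \emph{odd} if $X_{j,\s}^*=-X_{j,-\s}$, for all $j,\s$. Thus $\Id$ is even, while $L$ and $P$ are odd. The two terms matched by these relations have the same grade and opposite harmonics. Two rules follow directly from the definitions.
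\begin{itemize}
\item \emph{Harmonics and grades add.} A contribution to $\del_XH$ is built from a term of $X$ and a term of $H$. A contribution to $G\circ\Psi$ is built from a term of $G$ and one term of $\Psi$ for each factor. In both cases its harmonic and its grade are the sums of those of the constituents. In particular the results are fields, and $\del_L$ preserves grades.
\item \emph{Parities multiply.} The field $\del_XH$ is even if $X$ and $H$ have the same parity, and odd if they have opposite parities. If $\Psi$ is even, then $G\circ\Psi$ is odd.
\end{itemize}

\subsection{The homological equation}

Let $D$ be the operator that multiplies each term of a field by $\la\cdot\nu$, where $\nu$ is its harmonic, and set $(SX)_{j,\s}:=\s\zeta_{j,\s}X_{j,0}$. Since $\del_L(h\,z^a\bar z^b)=\la\cdot(a-b)\,h\,z^a\bar z^b$, we have
\begin{equation}\label{DS}
[L,X]=DX-SX .
\end{equation}
Both $D$ and $S$ preserve harmonics and grades and reverse parity. They commute, and $S^2=0$.

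\begin{lemma}\label{homol}
Let $Y=Y^0+Y^\perp$ be an odd field, where $Y^0$ collects the terms with $\nu=0$. Define $Z_{j,0}:=Y^0_{j,1}/z_j$ and $Z_{j,\pm1}:=0$. Then
\begin{equation}\label{X}
X:=D^{-1}Y^\perp+D^{-2}SY^\perp-Z
\end{equation}
is an even field, its grades are among those of $Y$, and $[L,X]=Y$.
\end{lemma}

\begin{proof}
The terms of $Y^0_{j,0}$ have $a=b$, so this series is invariant under $*$. As $Y$ is odd, it vanishes. The terms of $Y^0_{j,1}$ have $a=b+\ee_j$, so $Z_{j,0}$ is a series whose terms have $a=b$. Hence $Z$ is an even field and $DZ=0$. By oddness $Y^0_{j,-1}=-\bar z_jZ_{j,0}$, so that $Y^0=SZ$. It follows that
\[
(D-S)X=Y^\perp+D^{-1}SY^\perp-SD^{-1}Y^\perp+SZ=Y .
\]
The claims on parity and grades follow from the properties of $D$ and $S$.
\end{proof}

\subsection{Doubling the grade}

We look for an even field $\Psi=\Id+H$ for which the error
\[
E(\Psi):=G\circ\Psi-\del_L\Psi
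\]
vanishes. The error is an odd field. Since $L$ is quadratic, $L\circ(\Id+H)=L+\del_HL+L\circ H$, and so
\begin{equation}\label{error}
E(\Id+H)=-[L,H]+L\circ H+\e P\circ(\Id+H).
\end{equation}

Set $g_n:=(1-\al)2^n/10$, and let $\Pi_n$ be the projection onto the terms with grade in $[g_n,g_{n+1})$. Starting from $H_0:=0$, and writing $\Psi_n:=\Id+H_n$, $E_n:=E(\Psi_n)$ and $T_nY:=\del_YH_n$, define
\begin{equation}\label{newton}
Y_n:=\Pi_n\sum_{m\ge0}(-T_n)^m\Pi_nE_n,\qquad \Delta_n:=\Pi_n\del_{X_n}\Psi_n,\qquad H_{n+1}:=H_n+\Delta_n ,
\end{equation}
where $X_n$ is the solution \eqref{X} of $[L,X_n]=Y_n$.

\begin{lemma}\label{double}
For all $n\ge0$ the field $H_n$ is well defined and even, its grades lie in $[g_0,g_n)$, and the grades of $E_n$ are at least $g_n$.
\end{lemma}

\begin{proof}
For $n=0$ we have $E_0=\e P$, whose grades are at least $4(1-\al)>g_0$ by Lemma \ref{bourgain}.

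Assume the claim for $n$. The operator $T_n$ preserves parity and raises grades by at least $g_0$. Hence only finitely many values of $m$ contribute to $Y_n$, and $Y_n$ is odd. Therefore $X_n$ and $\Delta_n$ are even, with grades in $[g_n,g_{n+1})$.

Write $\equiv$ for equality up to terms of grade at least $g_{n+1}=2g_n$. By construction,
\[
\del_{Y_n}\Psi_n=Y_n+T_nY_n\equiv E_n,\qquad \Delta_n\equiv\del_{X_n}\Psi_n .
\]
Any contribution containing two factors of grade at least $g_n$ is $\equiv0$. This applies to $\del_{X_n}E_n$ and to the part of $G\circ(\Psi_n+\Delta_n)$ that is at least quadratic in $\Delta_n$. The part that is linear in $\Delta_n$ is $\equiv\del_{X_n}(G\circ\Psi_n)$, by the Leibniz rule. Using \eqref{comm} we conclude that
\[
E_{n+1}\equiv E_n+\del_{X_n}(G\circ\Psi_n)-\del_L\del_{X_n}\Psi_n
=E_n+\del_{X_n}E_n-\del_{Y_n}\Psi_n\equiv0 . \qedhere
\]
\end{proof}

The fields $\Delta_n$ have disjoint sets of grades, so $H:=\sum_n\Delta_n$ is an even field. It depends only on $\al$ and $\e$. Set $\Psi:=\Id+H$. For every $n$, both $E_n$ and $E(\Psi)-E_n$ have grades at least $g_n$. Hence $E(\Psi)=0$, that is,
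\begin{equation}\label{conj}
\del_L\Psi=G\circ\Psi .
\end{equation}
We also note that $[L,H_n]$ has grades below $g_n$, so \eqref{error} gives
\begin{equation}\label{error2}
\Pi_nE_n=\Pi_n\bigl(L\circ H_n+\e P\circ\Psi_n\bigr).
\end{equation}
The unbounded part of the error has disappeared from this formula.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of the series}\label{conv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Norms and preliminary bounds}

Fix a Bryuno sequence $\be$, a number $\g\in(0,1]$ and a frequency $\om\in\cB(\g,\be)$. For $h\in\KK$, let $\sum_mh_m\xi^m$ be the Taylor series of $h(\om+\g\xi)$ at $\xi=0$, and for $\rho>0$ set
\[
[h]_\rho:=\sum_m|h_m|\rho^{|m|_0}\in[0,\infty].
\]
This quantity is submultiplicative and bounds $|h(\om)|$. Moreover
\begin{equation}\label{coeff}
\g\sum_j\Bigl[\frac{\del h}{\del\la_j}\Bigr]_{\rho/2}\le\frac{[h]_\rho}{\rho},\qquad\qquad
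\Bigl[\frac1{\la\cdot\nu}\Bigr]_\rho\le\frac1{|\om\cdot\nu|-\g\rho|\nu|_0},
\end{equation}
the latter provided the denominator is positive. The first bound follows from $p\,2^{1-p}\le1$ for integers $p\ge1$, and the second from the geometric series.

For $r>0$ and a series $f$, set $[f]_{r,\rho}:=\sum_{a,b}[f_{ab}]_\rho\,e^{-r|a+b|_\al}$, which is again submultiplicative. With $R_{j,\pm1}:=e^{-r\jap j^\al}$ and $R_{j,0}:=\g$, define two norms on fields by
\[
\nn X_{r,\rho}:=\sup_k\frac{[X_k]_{r,\rho}}{R_k},\qquad
\nn X'_{r,\rho}:=\sup_k\frac1{R_k}\Bigl([X_k]_{r,\rho}+\sum_lR_l\Bigl[\frac{\del X_k}{\del\zeta_l}\Bigr]_{r,\rho}\Bigr).
\]
A term of $X_{j,\s}$ with coefficient $h$ contributes to the expressions under the two suprema the amounts
\begin{equation}\label{contrib}
[h]_\rho\,e^{-rJ}\qquad\text{and}\qquad
\Bigl((1+d)[h]_\rho+\g\sum_i\Bigl[\frac{\del h}{\del\la_i}\Bigr]_\rho\Bigr)e^{-rJ},
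\end{equation}
each divided by $\g$ if $\s=0$. Since $J\ge0$, neither norm increases if we increase $r$, decrease $\rho$ or discard terms.

\begin{lemma}\label{algebra}
Set $A(r):=5\bigl(\sum_{i\in\ZZ}e^{-r(1-\al)\jap i^\al}\bigr)^4$. With all norms taken at the same $(r,\rho)$, one has
\begin{gather*}
\nn{\del_XH}\le\nn X\,\nn H',\qquad \nn{SX}\le\g\nn X,\qquad \nn{L\circ H}\le\g\nn H^2,\\
\nn{P\circ(\Id+H)}\le A(r)\,(1+\nn H)^5 .
\end{gather*}
\end{lemma}

\begin{proof}
The first three bounds follow from submultiplicativity and $[X_l]_{r,\rho}\le R_l\nn X$. For the same reason the last norm is at most $(1+\nn H)^5\sup_j\sum e^{-rJ}$. Here the sum runs over the quintuples with $j_1-j_2+j_3-j_4+j_5=j$, and $J$ is the grade of the corresponding term of $P$. A quintuple is determined by the position of an entry of largest modulus and by the other four entries. Item 1 of Lemma \ref{bourgain} therefore bounds the sum by $A(r)$.
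\end{proof}

\subsection{Bounds on the iteration}

Set $\rho_n:=2^{-n-3}\be_n$, so that $\rho_n\le\be_n/8\le1/8$ and $\rho_{n+1}\le\rho_n/2$.

\begin{lemma}\label{step}
If $\nn{H_n}'_{r,\rho_n}\le1/2$, then for all $\delta\ge0$
\[
\nn{\Delta_n}'_{r+\delta,\rho_{n+1}}\le\frac2{\rho_n}\nn{\Delta_n}_{r+\delta,\rho_n}
\le\frac{e^{-\delta g_n}}{\rho_n^3}\Bigl(\nn{H_n}'_{r,\rho_n}+\frac{8A(r)|\e|}{\g}\Bigr).
\]
\end{lemma}

\begin{proof}
Consider a term of grade $J<g_{n+1}=(1-\al)2^n/5$. By item 1 of Lemma \ref{bourgain},
\begin{equation}\label{degree}
|\nu|_0\le1+d\le2+2^n/5\le2^{n+2}=\frac{\be_n}{2\rho_n}.
\end{equation}
Together with \eqref{coeff} and \eqref{contrib}, this proves the first inequality.

If the term has $\nu\ne0$, then by item 2 of Lemma \ref{bourgain} either $|\om\cdot\nu|>1$ or $\nu\in\cZ_n$. In both cases $|\om\cdot\nu|\ge\g\be_n$, so \eqref{coeff} and \eqref{degree} give
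\begin{equation}\label{divisor}
\Bigl[\frac1{\la\cdot\nu}\Bigr]_{\rho_n}\le\frac2{\g\be_n}\le\frac1{4\g\rho_n}.
\end{equation}

We now follow the definition \eqref{newton}, with all norms taken at $(r,\rho_n)$. By Lemma \ref{algebra} the operator $T_n$ has norm at most $1/2$. Hence \eqref{error2}, Lemma \ref{algebra} and $(3/2)^5<8$ give
\[
\nn{Y_n}\le2\nn{\Pi_nE_n}\le2\bigl(\g\nn{H_n}'+8A(r)|\e|\bigr).
\]
In \eqref{X} we have $\nn Z\le\nn{Y_n}/\g$. Using \eqref{divisor} for the other two summands, we find
\[
\nn{X_n}\le\Bigl(\frac1{4\rho_n}+\frac1{16\rho_n^2}+1\Bigr)\frac{\nn{Y_n}}{\g}\le\frac{\nn{Y_n}}{8\g\rho_n^2}.
\]
Finally $\del_{X_n}\Psi_n=X_n+T_nX_n$, so $\nn{\Delta_n}\le\frac32\nn{X_n}$. These bounds give the second inequality for $\delta=0$. The grades of $\Delta_n$ are at least $g_n$, so replacing $r$ by $r+\delta$ gains the factor $e^{-\delta g_n}$.
\end{proof}

\begin{prop}\label{sum}
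For each $s_*>0$ there is $K_*=K_*(s_*,\al,\be)$ such that, if $\kappa:=K_*|\e|/\g\le1/8$, then
\begin{equation}\label{total}
\sum_{n\ge0}\frac2{\rho_n}\nn{\Delta_n}_{s_*,\rho_n}\le\kappa .
\end{equation}
\end{prop}

\begin{proof}
Since $\be$ is a Bryuno sequence, there is $n_0$ with $\sum_{n\ge n_0}4g_n^{-1}\log(1/\rho_n)\le s_*/2$. Set $\delta_n:=0$ for $n<n_0$ and $\delta_n:=4g_n^{-1}\log(1/\rho_n)$ for $n\ge n_0$. Let $r_0:=s_*/2$ and $r_{n+1}:=r_n+\delta_n$, so that $r_n\le s_*$ for all $n$.

The numbers $q_n:=\rho_n^{-3}e^{-\delta_ng_n}$ equal $\rho_n$ for $n\ge n_0$, so they are summable. Define
\[
K_*:=8A(r_0)\prod_{n\ge0}(1+q_n),\qquad \theta_0:=\frac{8A(r_0)|\e|}{\g},\qquad \theta_{n+1}:=(1+q_n)\theta_n .
\]
Then $\theta_n\le\kappa\le1/8$ for all $n$. We claim that $\nn{H_n}'_{r_n,\rho_n}\le\theta_n-\theta_0$. This is true for $n=0$. If it holds for $n$, then Lemma \ref{step} and $A(r_n)\le A(r_0)$ give
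\[
\nn{\Delta_n}'_{r_{n+1},\rho_{n+1}}\le\frac2{\rho_n}\nn{\Delta_n}_{r_{n+1},\rho_n}\le q_n\theta_n=\theta_{n+1}-\theta_n .
\]
The claim for $n+1$ follows from the monotonicity of the norms. Summing the last display over $n$, and using $r_{n+1}\le s_*$, we obtain \eqref{total}.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

\emph{The solution.} The components $\s=0$ of \eqref{conj} read $\del_LH_{j,0}=0$, so $H_{j,0}$ contains only terms with $a=b$. The components $\s=1$ read
\begin{equation}\label{comp1}
\del_L\Psi_{j,1}=(\la_j+H_{j,0})\Psi_{j,1}+\e(P\circ\Psi)_{j,1}.
\end{equation}
Substitute $\la=\om$, $z_i=c_ie^{\ii\f_i}$ and $\bar z_i=\bar c_ie^{-\ii\f_i}$. Since $|c^a\bar c^b|\le e^{-s|a+b|_\al}$ and $s>s_*$, all the components of $\Psi$ converge absolutely by \eqref{total}.

Let $\eta_j(\om)$ be the value of $H_{j,0}$. It is a series in $|c|^2$ with real coefficients, and $|\eta_j(\om)|\le\g\kappa\le\kappa$. Let $\sum_\nu u_{j,\nu}e^{\ii\nu\cdot\f}$ be the value of $\Psi_{j,1}$, and define $U$ by \eqref{form}. For $s_2\in[s_*,s]$, any term of $H_{j,1}$ satisfies
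\[
|c^a\bar c^b|\,e^{(s-s_2)|a-b|_\al+s_2\jap j^\al}\le e^{-s_2J}\le e^{-s_*J}.
\]
Hence \eqref{total} gives, for all $j\in\ZZ$,
\[
\sum_\nu|u_{j,\nu}-c_j\delta_{\nu,\ee_j}|\,e^{(s-s_2)|\nu|_\al+s_2\jap j^\al}\le\kappa ,
\]
which implies item 1.

Since $\Psi$ is even and has real coefficients, the value of $\Psi_{j,-1}$ is the complex conjugate of that of $\Psi_{j,1}$. The right-hand side of \eqref{comp1} converges absolutely, and therefore so does the left-hand side. Collecting the monomials with $a-b=\nu$, we find
\[
(\om\cdot\nu)\,u_{j,\nu}=(\om_j+\eta_j)\,u_{j,\nu}+\e\,(|U|^4U)_{j,\nu}.
\]
This is \eqref{mod} in Fourier components. Termwise differentiation is justified by Remark \ref{gevrey}.

\medskip
\emph{Continuity.} Write $\eta_j=\sum_n\eta_{j,n}$, where $\eta_{j,n}$ is the value of $(\Delta_n)_{j,0}$. This series has finitely many terms, because $|a+b|_\al<g_{n+1}$. So $\eta_{j,n}$ is continuous on $\cB$. By \eqref{total}, $|\eta_{j,n}|\le\rho_n$ on $\cB$. The sum thus converges uniformly, and item 2 follows.

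\medskip
\emph{Lipschitz bound.} Let $\om,\om'\in\cB$, and indicate by a superscript the point at which a norm is computed. For $h\in\KK$ and $\rho>0$ we have
\begin{equation}\label{liph}
|h(\om)-h(\om')|\le\frac{\|\om-\om'\|_\infty}{\g\rho}\bigl([h]^\om_\rho+[h]^{\om'}_\rho\bigr),
\end{equation}
provided both norms are finite. This is clear if $\|\om-\om'\|_\infty>\g\rho$. Otherwise the Taylor series of $h$ at $\om$ converges absolutely at $\om'$. Its sum is $h(\om')$, as one sees by multiplying it by the denominator of $h$, which does not vanish on $\cB$. Then \eqref{liph} follows by bounding the non-constant terms of the series.

Apply \eqref{liph} with $\rho=\rho_n$ to each coefficient of $(\Delta_n)_{j,0}$, and recall that $R_{j,0}=\g$. By \eqref{total},
\[
|\eta_j(\om)-\eta_j(\om')|\le\|\om-\om'\|_\infty\sum_n\frac1{\rho_n}\Bigl(\nn{\Delta_n}^\om_{s_*,\rho_n}+\nn{\Delta_n}^{\om'}_{s_*,\rho_n}\Bigr)\le\kappa\|\om-\om'\|_\infty .
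\]
This proves item 3 and completes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lipschitz extension and measure estimates}\label{lip}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Proposition \ref{measure}. The set $\sC$ is compact, being the intersection of $\cV_w$ with a continuous image of $\cB$.

\subsection{The implicit function equation}

We extend $\eta$ to $\cQ$ by McShane's formula \cite{McS},
\[
\tilde\eta_j(\om):=\min_{\om'\in\cB}\Bigl(\eta_j(\om')+\tfrac18\|\om-\om'\|_\infty\Bigr),
\]
and we set $\tilde\eta:=0$ if $\cB$ is empty. The minimum is attained, because the function to be minimized is lower semicontinuous and $\cB$ is compact. We have $\tilde\eta=\eta$ on $\cB$ and $\|\tilde\eta\|_\infty\le1/4$, and $\tilde\eta$ is $\frac18$-Lipschitz for the $\ell^\infty$ distance. Each $\tilde\eta_j$ is a Borel function. Indeed, for $y\in\RR$ the set $\{\tilde\eta_j\le y\}$ is the projection of the compact set
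\[
\bigl\{(\om,\om')\in\cQ\times\cB:\ \eta_j(\om')+\tfrac18|\om_i-\om_i'|\le y\ \text{ for all } i\bigr\}.
\]

For $V\in\cV_w$, the map $\om\mapsto\{j^2+V_j-\tilde\eta_j(\om)\}_{j\in\ZZ}$ is a contraction of $\cQ$ for the $\ell^\infty$ distance. Its fixed point $\om(V)$ is a Borel function of $V$, being the pointwise limit of Borel iterates. It satisfies $\|\om(V)-\om(V')\|_\infty\le\frac87\|V-V'\|_\infty$, and therefore
\begin{equation}\label{near}
\|\om(V)-\om(V')-(V-V')\|_\infty\le\tfrac17\|V-V'\|_\infty .
\end{equation}
If $\om(V)\in\cB$, then $V\in\sC$.

\subsection{Measure estimates}

\begin{lemma}\label{slab}
Let $\nu\in\cZ\setminus\{0\}$ have support $I$, and let $\delta>0$. Then
\[
\meas\{V\in\cV_w:\ |\om(V)\cdot\nu|<\delta\}\le4\delta\sum_{j\in I}w_j .
\]
\end{lemma}

\begin{proof}
Let $v_j\in\{-1,0,1\}$ be the sign of $\nu_j$. If $V$ and $V+\tau v$ belong to $\cV_w$, then \eqref{near} and $|\nu|_0\ge2$ give
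\[
|(\om(V+\tau v)-\om(V))\cdot\nu|\ge\tfrac67|\tau|\,|\nu|_0\ge|\tau| .
\]
So on each line $\tau\mapsto V+\tau v$ the set to be measured occupies a set of values of $\tau$ of length at most $2\delta$.

Freeze the coordinates $V_j$ with $j\notin I$. The others range over a box in $\RR^I$. Moving from any point of the box in the direction $-v$, one reaches one of the faces $F_j:=\{V_j=-v_j/(4w_j)\}$, $j\in I$. So the box is covered by the images of the maps $F_j\times\RR\ni(V,\tau)\mapsto V+\tau v$. These maps preserve volume, because $|v_j|=1$. The volume of our set within the box is thus at most $2\delta\sum_{j\in I}|F_j|$, where $|F_j|$ is the $(|I|-1)$-dimensional volume of $F_j$. Since $|F_j|$ is $2w_j$ times the volume of the box, the lemma follows by integrating over the frozen coordinates.
\end{proof}

If $V\in\cV_w\setminus\sC$, then $\om(V)\notin\cB$, so $|\om(V)\cdot\nu|<\g\be_n$ for some $n\ge0$ and some $\nu\in\cZ_n$. By Lemma \ref{slab} and \eqref{betan},
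\[
\meas(\cV_w\setminus\sC)\le\sum_{n\ge0}4\g\be_nW_n\le4\g\sum_{n\ge0}2^{-n-3}=\g .
\]
This proves Proposition \ref{measure}. \qed

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the Bryuno condition: proof of Lemma \ref{count}}\label{appA}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The sequence \eqref{betan} is decreasing and takes values in $(0,1]$. Put $R:=2^n$ and $M:=R^{2/(2+\al)}$, and let $\nu\in\cZ_n$. At most $R/M^{\al/2}=M$ of its non-zero entries $\nu_i$ have $|i|>M$. So $\nu$ has at most $3M+1\le4M$ non-zero entries. Each of them has $\jap i\le R^{2/\al}$ and $|\nu_i|\le R$. Therefore $\cZ_n$ has at most $(9R^{1+2/\al})^{4M}$ elements, and \eqref{weights} gives
\[
W_n\le(9R^{1+2/\al})^{4M}\cdot4M\cdot Ce^{R^{2\mu/\al}} .
\]
It follows that $\log(1/\be_n)=O\bigl((n+1)2^{2n/(2+\al)}+2^{2\mu n/\al}\bigr)$. Both $2/(2+\al)$ and $2\mu/\al$ are smaller than $1$, so $\sum_n2^{-n}\log(1/\be_n)<\infty$. \qed

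%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bourgain's inequalities: proof of Lemma \ref{bourgain}}\label{appB}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\emph{Item 1.} The case $\s=0$ is trivial. If $\s=\pm1$, the condition $\nu\in\cZ$ gives $d\ge1$ and $\s j=\sum_ii(a_i-b_i)$. Hence $\jap j\le m_1+\dots+m_d$. By concavity,
\[
\jap j^\al\le m_1^\al+\al m_1^{\al-1}(m_2+\dots+m_d)\le m_1^\al+\al(m_2^\al+\dots+m_d^\al),
\]
which is the claim, since $J=m_1^\al+\dots+m_d^\al-\jap j^\al$.

\medskip
\emph{Item 2.} We may assume $\nu\ne0$. Write $\nu=\sum_{i=1}^p\s_i\ee_{j_i}$, with $p=|\nu|_0$, $\s_i=\pm1$ and $|j_1|\ge\dots\ge|j_p|$. No two summands cancel. Since $\sum_i\s_i=0$ and $\sum_i\s_ij_i=0$, the number $p$ is even and different from $2$, so $p\ge4$.

The list $\jap{j_1},\dots,\jap{j_p}$ is contained, with multiplicities, in the list $\jap j,m_1,\dots,m_d$. After deleting at most two of its entries it is contained in $m_2,\dots,m_d$. Hence item 1 gives
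\begin{equation}\label{tail}
\sum_{i\ge3}\jap{j_i}^\al\le\frac J{1-\al}.
\end{equation}

Put $M:=\sum_{i\ge3}\jap{j_i}^2\ge p-2\ge2$. From $\om\in\cQ$ and $|\om\cdot\nu|\le1$ we obtain
\[
|\s_1j_1^2+\s_2j_2^2|\le1+p/2+M\le3M .
\]
If $\s_1=\s_2$, then $|j_1|\le j_1^2\le3M$. If $\s_1=-\s_2$, then $j_1\ne j_2$, so $|j_1+j_2|\le|j_1^2-j_2^2|\le3M$; moreover $|j_1-j_2|\le M$, because $\sum_i\s_ij_i=0$. In both cases $\jap{j_2}\le\jap{j_1}\le3M$. Therefore
\[
|\nu|_{\al/2}\le2(3M)^{\al/2}+\sum_{i\ge3}\jap{j_i}^{\al/2}\le(2\sqrt3+1)\sum_{i\ge3}\jap{j_i}^\al ,
\]
and the claim follows from \eqref{tail}. \qed

\end{document}
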